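# Permanent chimera states in rings of nonlocally coupled Hindmarsh–Rose neurons

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that attracting chimera states exist in arbitrarily large rings of nonlocally coupled Hindmarsh–Rose neurons. The result holds for the standard bistable two-dimensional neuron, for every rotational coupling from diagonal to off-diagonal, and for every coupling radius that is a fixed fraction, below one half, of the ring. A phase-locked spiking domain coexists for all time with a spiking domain that carries as many distinct firing rates as we prescribe. The coupling is weak, but its admissible strength does not decrease with the network size. We also derive the frequency profile of mixed oscillatory states, obtain wide incoherent domains for a modified neuron, and extend the results to the three-dimensional model with weak adaptation.

## 1. Introduction

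A ring of identical oscillators can split into a locked domain and a drifting one [Kuramoto & Battogtokh, 2002]. Such patterns are called chimera states [Abrams & Strogatz, 2004], and most of their theory concerns the continuum limit [Omel'chenko, 2018]. Finite rings behave differently. Simulations indicate that chimeras of sine-coupled phase oscillators are transients [Wolfrum & Omel'chenko, 2011], while a second harmonic in the coupling can make them persist [Suda & Okuda, 2015].

In neuron models, chimeras were observed for FitzHugh–Nagumo rings [Omelchenko et al., 2013]. Hizanidis et al. [2014] then found them in two- and three-dimensional Hindmarsh–Rose (HR) rings, together with mixed oscillatory states (MOS), in which desynchronized neurons are scattered among stationary or synchronized ones. Their 2D neuron is bistable, and they regarded diagonal coupling as necessary for its chimeras. Later studies treat synaptic coupling [Bera et al., 2016], rotational coupling [Gopal et al., 2015] and magnetic fields [Simo et al., 2026]. In all these works the evidence for chimeras is numerical.

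Existence proofs in finite networks rest on the notion of a weak chimera, in which some frequencies agree and others differ [Ashwin & Burylko, 2015]. The closest results are those of Ashwin and Burylko for small modular networks, and of Bick and Ashwin [2016] for weakly coupled populations of any size with a specially constructed coupling function. We know of no proof for large nonlocal rings of a given neuron model, or of one that yields arbitrarily many frequencies within a single domain. The purpose of this paper is to give such a proof.

Two ingredients are known. Patterns of weakly coupled bistable units persist uniformly in the network size [MacKay & Sepulchre, 1995]. Bistability and the detuning of a cluster can also produce chimera-like states, as Yeldesbay et al. [2014] showed numerically for global coupling. The main difficulty here is to keep neighbouring neurons from locking to each other, whatever their phases and for all time.

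In Section 2 we treat the 2D model. We reduce the ring to phase equations, describe MOS, verify two inequalities for the standard neuron, and deduce the existence of chimeras. We then consider coupling through the membrane potential alone. Section 3 deals with the 3D model, and Section 4 states our conclusions and their limits.

## 2. Two-dimensional HR models

We consider the ring of Hizanidis et al. [2014], built from the neuron of Hindmarsh and Rose [1984]:

$$\dot u_k=\mathcal F(u_k)+\frac{\sigma}{2R}\sum_{j\sim k}B(u_j-u_k),\qquad u_k=(x_k,y_k),\quad k\in\mathbb Z/N\mathbb Z, \tag{1}$$

$$\mathcal F=\begin{pmatrix}y-ax^3+3x^2+J\\1-5x^2-y\end{pmatrix},\qquad \sigma B=\begin{pmatrix}\sigma_x&0\\0&\sigma_y\end{pmatrix}\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix}.$$

Here $j\sim k$ means that the distance along the ring is at most $R<N/2$, including $j=k$. The matrix $B$ is fixed. The *standard neuron* has $a=1$ and $J=0$. Case (I) is $\sigma_x=\sigma_y=\sigma$, and case (II) is $\sigma_y=0$, $\phi=0$.

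A unit is *bistable* if it has a hyperbolic attracting equilibrium $e$ and a hyperbolic attracting cycle $\gamma$, of period $T$. Let $\Theta$ be the asymptotic phase near $\gamma$, so that $\nabla\Theta\cdot\mathcal F=1$. Put $Z(t)=\nabla\Theta(\gamma(t))$ and

$$G(\psi)=\big\langle Z(t)\cdot B(\gamma(t+\psi)-e)\big\rangle ,$$

where the brackets denote the mean over a period. The function $G$ is periodic and real analytic.

A neuron is *quiescent* if it stays within $O(\sigma)$ of $e$, and *spiking* if it stays within $O(\sigma)$ of $\gamma$. A spiking neuron has a phase $\theta_k=\Theta(u_k)$, which we lift to $\mathbb R$. Two spiking neurons are *locked* if $\theta_j-\theta_k$ is bounded. They *drift apart* if $\liminf_{t\to\infty}|\theta_j-\theta_k|/t>0$. An *attracting state* with given properties is a compact trapping region with nonempty interior, all of whose solutions have those properties.

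**Theorem 1.** *Consider the standard neuron in case (I), with any $\phi\in[0,\pi/2]$. More generally, consider any analytic bistable unit, in any dimension, with*

$$G(0)\ne0,\qquad G'(0)>0. \tag{2}$$

*Fix $0<\rho<1/2$, $0<\ell<\min(\rho,1-2\rho)$ and $0<\varepsilon<1$. There are $c_0>0$ and $N_0$ with the following property. Let*

$$N\ge N_0,\qquad R=\lfloor\rho N\rfloor,\qquad 1\le n\le c_0N,\qquad 0<\sigma\le c_0n/N .$$

*Then the ring contains a set $A$, which includes an arc of at least $\ell N$ neurons, and a disjoint arc $I$ of $n$ neurons. For every $D\subset I$ there is an attracting state in which:*

1. *the neurons outside $A\cup D$ are quiescent;*
2. *the neurons of $A$ spike and are locked to each other;*
3. *every neuron of $D$ spikes and drifts apart from $A$;*
4. *any two neurons of $D$ at distance at least $\varepsilon n$ drift apart.*

For $D=I$ and $n=\lfloor c_0N\rfloor$, both spiking domains occupy fixed fractions of the ring, and the range of $\sigma$ is independent of $N$. For $n\le1/\varepsilon$, all neurons of the incoherent domain fire at different rates. Taking $D$ to be a union of arcs gives multi-chimeras, and the $2^n$ states coexist. At the value $\rho=0.35$ used by Hizanidis et al., the locked arc can cover any fraction below 30% of the ring.

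### 2.1. Phase equations

The first lemma is classical phase reduction [Kuramoto, 1984], with errors that are uniform in $N$ and in time.

**Lemma 1.** *For small $\sigma$, every set $S$ of neurons has a trapping region on which the neurons of $S$ spike and the others are quiescent. On it there are corrected phases $\vartheta_k=\theta_k-\omega t+O(\sigma)$, with $\omega$ independent of $k$, such that*

$$\dot\vartheta_k=\frac{\sigma}{2R}\sum_{j\in S,\ j\sim k}G(\vartheta_j-\vartheta_k)+O(\sigma^2),\qquad k\in S. \tag{3}$$

*The threshold for $\sigma$ and the constants do not depend on $N$, $R$ or $S$.*

*Proof.* Near each of $e$ and $\gamma$, hyperbolicity gives a smooth function $\Lambda$, comparable to the squared distance, with $\nabla\Lambda\cdot\mathcal F\le-c\Lambda$. The coupling term is $O(\sigma)$ uniformly, so $\dot\Lambda\le-c\Lambda+C\sigma\sqrt\Lambda$. A product of sets $\{\Lambda\le C'\sigma^2\}$ is therefore trapping.

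Put $\Gamma(\theta,\theta')=Z(\theta)\cdot B(\gamma(\theta')-e)$. On this product,

$$\dot\theta_k=1+\sigma\mathcal S_k[\Gamma]+O(\sigma^2),\qquad \mathcal S_k[\Gamma]=\frac1{2R}\sum_{j\in S,\ j\sim k}\Gamma(\theta_k,\theta_j)-\frac{2R+1}{2R}\Gamma(\theta_k,\theta_k).$$

The smooth periodic function

$$\chi(\theta,\theta')=\frac1T\int_0^Tt\,[\Gamma(\theta+t,\theta'+t)-G(\theta'-\theta)]\,dt$$

satisfies $(\partial_\theta+\partial_{\theta'})\chi=\Gamma-G(\theta'-\theta)$. Since $\dot\theta_j=1+O(\sigma)$, the variables $\vartheta_k=\theta_k-\sigma\mathcal S_k[\chi]-\omega t$ obey (3), with $\omega=1-\sigma G(0)(2R+1)/2R$. ∎

Let $n_0$ be comparable to $R$. In the time $\tau=\sigma n_0t/2R$, with derivatives written as primes, (3) becomes

$$\vartheta_k'=\frac1{n_0}\sum_{j\in S,\ j\sim k}G(\vartheta_j-\vartheta_k)+O(\sigma). \tag{4}$$

For a vector $\eta$, write $\operatorname{osc}\eta=\max\eta_i-\min\eta_i$.

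**Lemma 2.** *Let $A\subset S$ contain $n_0$ neurons that are neighbours of every neuron of $A$. Suppose that phases $\alpha_i$, $i\in A$, satisfy $G'(\alpha_j-\alpha_i)\ge c>0$ and*

$$\frac1{n_0}\sum_{j\in A,\ j\sim i}G(\alpha_j-\alpha_i)=\nu+O(\delta).$$

*Suppose also that $\sigma\le\delta$, and that each neuron of $A$ has at most $\delta n_0$ neighbours in $S\setminus A$. For small $\delta$ there is an attracting state in which $\eta_i=\vartheta_i-\alpha_i$ eventually satisfies $\operatorname{osc}\eta=O(\delta)$.*

*Proof.* Define

$$(L\eta)_i=\frac1{n_0}\sum_{j\in A,\ j\sim i}G'(\alpha_j-\alpha_i)(\eta_j-\eta_i).$$

Let $\eta$ be largest at $i$ and smallest at $l$. Keeping only the $n_0$ common neighbours gives

$$(L\eta)_i-(L\eta)_l\le-c\operatorname{osc}\eta. \tag{5}$$

By (4), the upper right derivative of $\operatorname{osc}\eta$ is at most $-c\operatorname{osc}\eta+C(\operatorname{osc}\eta)^2+C\delta$. A small fixed bound on $\operatorname{osc}\eta$ thus defines a trapping region, and the claim follows. ∎

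### 2.2. Mixed oscillatory states

**Theorem 2.** *Assume (2), and fix $\mu,\varepsilon>0$. Let $A=\{1,\dots,n_0\}$ with $\mu R\le n_0\le R+1$, and let $D$ be any set of at most $\delta n_0$ other neurons. Let $m_k$ be the fraction of $A$ within range of neuron $k$. If $\delta$ is small and $\sigma\le\delta$, there is an attracting state with spiking set $A\cup D$ in which $A$ is locked. For $k\in D$, all limit points of $(\theta_1-\theta_k)/\tau$ lie within $\varepsilon$ of*

$$\Omega(m_k),\qquad \Omega(m)=T\left(\int_0^T\frac{d\psi}{G(0)-mG(\psi)}\right)^{-1}.$$

*Here $\Omega(m)=0$ if the denominator has a zero.*

*Proof.* Apply Lemma 2 with $\alpha_i=0$. Then $\psi=\vartheta_1-\vartheta_k$ eventually satisfies $\psi'=G(0)-m_kG(\psi)+O(\delta)$. Compare it with the two autonomous equations in which the error is $\pm C\delta$. Their rotation numbers converge to $\Omega(m_k)$, uniformly in $m_k\in[0,1]$, because the rotation number is continuous in the parameters. ∎

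The function $\Omega$ is continuous, with $\Omega(1)=0$ and $\Omega(0)=G(0)\neq0$. If $2R+n_0<N$, the values $m_k$ run from 1 to 0 in steps of $1/n_0$. Scattering $D$ evenly among the quiescent neurons therefore gives a MOS whose frequencies follow a nonconstant continuous profile.

This argument fails for a solid arc. Across an arc of $\delta n_0$ neurons, $m_k$ varies by $\delta$, and the interaction within the arc is also of order $\delta$. Section 2.4 overcomes this.

### 2.3. The standard neuron

**Proposition 3.** *The standard neuron is bistable. In case (I), $G(0)>0$ and $G'(0)>0$ for all $\phi\in[0,\pi/2]$.*

The decimals below are rounded values of explicit algebraic expressions, and bounds are rounded outwards. No differential equation is integrated numerically.

With $v=x+y$, the neuron takes the Liénard form

$$\dot x=w:=v-F(x),\quad \dot v=-g(x),\qquad F=x^3-3x^2+x,\quad g=x^3+2x^2-1.$$

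Put $f=F'$, so that $\dot w=-fw-g$. The zeros of $g$ are $x_e=-(1+\sqrt5)/2$, $-1$ and $x_*=(\sqrt5-1)/2$. Since $f(x_e)>0$ and $g'(x_e)>0$, the point $e=(x_e,F(x_e))$ is a hyperbolic attractor. With $U(x)=2\int_{x_*}^xg$, every constant $c$ gives

$$\frac d{dt}\big[(v-c)^2+U\big]=2g\,(c-F). \tag{6}$$

We write $w_+(x)$ and $w_-(x)$ for the speeds $|w|$ on the rightward and leftward passes of an orbit.

**Step 1: the cycle.** Start at $w=0$ with $-0.99\le x\le-0.8$. A curve $w=\hat w(x)$ is crossed in the direction given by the sign of $-(f+\hat w')\hat w-g$. We use three such curves.

- For $\hat w=0.088$ on $[-1,-0.6]$ the sign is negative, because $f\ge5.68$ and $|g|\le0.496$.
- For $\hat w=0.55(x+1)^2$ on $[-0.6,0.2]$ the expression is $-(x+1)(1.65x^3-0.045x^2-0.54x+0.155)<0$.
- For $\hat w=0.44+1.25x$ on $[-0.352,0.2]$ it is $-4.75x^3+4.18x^2-0.1725x+0.01$. This is at least $3.23x^2-0.1725x+0.01>0$.

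The orbit stays below the first two curves and above the third. Hence $0.69\le w_+(0.2)\le0.80$.

Between consecutive nodes of Table 1, $F$ is monotone and $g$ has one sign. Let $w_0$ be the speed on entering such a strip, $[F]$ the absolute change of $F$ across it, and $[U]$ the signed change of $U$. Apply (6) with $c$ equal to each end value of $F$. It shows that the orbit crosses the strip when the radicands below are positive, with exit speed between

$$\sqrt{w_0^2-[U]}+[F]\qquad\text{and}\qquad\sqrt{(w_0+[F])^2-[U]}. \tag{7}$$

This gives the rows for $w_+$.

For $x\ge1.5$, use (6) with $c=-2.09<F$. It gives $U(x_{\max})\le4.88+2.115^2<U(1.76)$ and $w_-(1.5)\le2.33$. Also $(w^2+U)^{\textstyle\cdot}=-2fw^2\ge0$ for $0.2\le x\le1.76$, so $w_-\ge w_+$ there. Applying (7) from right to left gives the rows for $w_-$.

**Table 1.** Bounds on the speeds. The last two rows are used in Step 3.

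| $x$ | 0.2 | 0.4 | $x_*$ | 0.8 | 1 | 1.2 | 1.3 | 1.4 | 1.5 |
|---|---|---|---|---|---|---|---|---|---|
| $F$ | 0.088 | −0.016 | −0.2918 | −0.608 | −1 | −1.392 | −1.573 | −1.736 | −1.875 |
| $U$ | 0.4598 | 0.1465 | 0 | 0.1358 | 0.6817 | 1.7892 | 2.6057 | 3.6278 | 4.8796 |
| $w_+\ge$ | 0.69 | 0.97 | 1.30 | 1.56 | 1.76 | 1.80 | 1.73 | 1.56 | 1.22 |
| $w_+\le$ | 0.80 | 1.09 | 1.44 | 1.72 | 1.98 | 2.13 | 2.13 | 2.06 | 1.90 |
| $w_-\ge$ | | | 3.87 | 3.54 | 3.08 | 2.51 | 2.17 | 1.76 | 1.22 |
| $w_-\le$ | | | 4.77 | 4.43 | 3.96 | 3.40 | 3.08 | 2.73 | 2.33 |
| $\Sigma$ | | | 1 | 0.95 | 0.84 | 0.67 | 0.58 | 0.47 | 0.33 |
| $H$ | | | | −4.435 | −3.769 | −1.647 | 0.064 | 2.264 | 4.990 |

The orbit thus returns to $x_*$ with $-5.07<v<-4.16$. From there we use (6) three more times.

- With $c=0.1>F$, we get $(v-0.1)^2+U\le5.17^2$. This prevents the orbit from reaching $x=-0.99$, and gives $v>-4.88$ when $x\le-0.79$.
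- With $c=F(-0.5)=-1.375$ and $U(-0.5)<1.713$, the orbit reaches $x=-0.5$ with $v<-3.82$.
- With $c=F(-0.8)=-3.232$, it passes $x=-0.8$, because $0.588^2>0.26>U(-0.8)-U(-0.5)$.

The return map therefore sends $[-0.99,-0.8]$ continuously into itself, and has a fixed point. The resulting cycle satisfies $x_{\min}\in[-0.99,-0.8]$ and $x_{\max}\in(1.5,1.76)$. On it,

$$w_-\ge3\text{ on }[0,1],\qquad w_-\ge w_+\text{ on }[0,x_{\max}],\qquad w_+\ge0.69\text{ on }[0.2,1],\qquad w_+\ge1\text{ on }[x_*,1].$$

The time spent in $x\ge0$ is less than $1/0.44+1/3+(1.98+3.96)/2<6$. The last term uses $\dot v\le-2$ for $x\ge1$. We have $f\ge-2$ everywhere and $f>0$ for $x\le0$. The rightward pass through $[-0.8,-0.6]$ contributes at least $1.336/0.088>15$ to $\oint f\,dt$. Hence $\oint f\,dt>0$, and the cycle is hyperbolic and attracting.

**Step 2: the phase response.** In the coordinates $(x,v)$, $Z=(P,Q)$ is the periodic solution of

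$$\dot P=fP+g'Q,\qquad \dot Q=-P,\qquad Pw=1+gQ. \tag{8}$$

Away from $x_*$, the ratio $K=P/g$ satisfies $\dot K=fK-g'/g^2$. Let $Q_\pm(x)$ be the values of $Q$ on the two passes. Put $Q_0=1/|g(x_{\min})|>4.3$, which is the value of $Q$ at $x_{\min}$.

We use the following fact three times. If $\dot Y=\alpha(t)Y+\beta(t)$ with $\beta\ge0$, and $Y\le0$ at some time, then $Y\le0$ at earlier times. Take any solution of (8) with $P\ge0$ at the rightward crossing of $x=0$, and follow it backwards for one period.

*On $x\le0$.* Here $g<0$ and $g'\le0$, so $K\le0$ and $P\ge0$. Thus $Q$ decreases in time, $Q_-\ge Q_0$, and $Q_+\le\min(Q_0,1/|g|)$.

*On the leftward pass through $[0,1]$.* Here $dQ/dx=-(1+gQ)/w_-^2$, so $Q_-\ge4.3e^{-0.341/9}-1/9>4$. At $x=1$ this gives $K\le-4.5/3.96<-1$.

*On $x\ge1$.* The function $-fg^2/g'$ is log-concave on $[1,1.76]$, as one sees by factoring $g$ and $g'$. It exceeds 1 at both ends, hence throughout. Taking $Y=K+1$ gives $K\le-1$. So $P<0$ in this region, and $Q_+(1)=Kw_+-1/2<-2$.

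*On the rightward pass through $[0,1]$.* Take $Y=Q-(1-3x)$. Then

$$w\dot Y=-gY+3w^2-(3x+2x^2-5x^3-3x^4).$$

The inhomogeneous term is positive. On $[0,0.2]$ this follows from $w\ge0.44+1.25x$. On $[0.2,1]$ the quartic is below $1.25<3(0.69)^2$. Hence $Q_+\le1-3x$, and $P\ge0$ at $x=0$ again.

The backward period map of (8) is an affine contraction with factor $\exp(-\oint f\,dt)$. It preserves the half-line $P\ge0$, so the periodic solution obeys all these bounds.

Now put $\Delta=Q_--Q_+$. It satisfies

$$\Delta'=\frac{1+gQ_+}{w_+^2}-\frac{1+gQ_-}{w_-^2}.$$

The bounds above, with $w_-\ge w_+$, give four properties.

- **(a)** $\Delta\ge0$ everywhere, and $\Delta\ge Q_0-1/|g|$ for $x\le0$.
- **(b)** $\Delta$ is nondecreasing for $x\le x_*$ and decreasing for $x\ge1$.
- **(c)** $\Delta(1)>6$, and $\Delta'\le1$ on $[x_*,1]$.
- **(d)** $\Delta'\ge-g\Delta/w_+^2$ for $x\ge x_*$, since $1+gQ_-\ge0$ there.

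**Step 3: the four signs.** In case (I), $G=G_1\cos\phi+G_2\sin\phi$. In the original coordinates $Z=(P+Q,Q)$. Integrating by parts with $P=-\dot Q$ gives

$$G_1(0)=\langle Q\,(2w+F-F(x_e))\rangle,\qquad G_2(\psi)=\langle Q(t)\,p(x(t+\psi))\rangle,$$

where $p(x)=5x_e^2+x_e-5x^2-x$. Also $G_1'(0)=\langle Z\cdot\dot\gamma\rangle=1$. It remains to show that $G_2'(0)$, $G_1(0)$ and $G_2(0)$ are positive.

*The sign of $G_2'(0)$.* Let $M=\max_{x\le0.8}\Delta$. By (b), it is attained in $[x_*,0.8]$. Within a strip to the right of $x_*$, (6) gives $w_+^2\ge w_0^2-(U-U_{\rm entry})$. By (d), $\Delta$ therefore retains at least the fraction $(1-[U]/w_0^2)^{1/2}$ of its value across any part of the strip. The row $\Sigma$ of Table 1 bounds the cumulative products of these fractions from below.

In particular, $\Delta\ge0.84\,\Delta(0)$ on $[0,1]$. Using (b) for $x\le-0.1$, we obtain

$$TG_2'(0)=\int(10x+1)\Delta\,dx\ge(6\times0.84-4.05)\,\Delta(0)>0.$$

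*An identity.* For any constant $\lambda_0$ and smooth function $h(x)$, (8) gives

$$\frac d{dt}\big[h(P+fQ)-\lambda_0wQ\big]=\lambda_0+h'+Q\,[2\lambda_0g+(gh)']+Qw\,[\lambda_0f+(fh)'].$$

Put $\lambda=\lambda_0+h'$ and $H=-(2x+\lambda_0F+fh)$. Integration over the cycle yields

$$\oint Q\,\big(2w-2\lambda_0g-(gh)'\big)\,dt=\oint\lambda\,dt+\int H'\Delta\,dx. \tag{9}$$

*The sign of $G_1(0)$.* Take $h=h_0+h_1x+h_2/(x-x_e)$, and require $2\lambda_0g+(gh)'=F(x_e)-F$. Both sides are cubics. Matching the four coefficients gives

$$\lambda_0=\frac{24+57\sqrt5}{6+4\sqrt5}\approx10.13471,\quad h_0=\frac32-\frac{\lambda_0}3,\quad h_1=-\frac{1+2\lambda_0}4,\quad h_2=\frac{2\lambda_0}3-\frac72 .$$

The left side of (9) is now $TG_1(0)$. The function $H'$ is convex, because

$$H'''=-6\lambda_0-18h_1+\frac{6h_2f(x_e)}{(x-x_e)^4}>0.$$

Its values at $-0.2$, $0$ and $0.8$ are $1.249$, $-4.767$ and $0.267$. Hence $H'>0$ outside $(-0.2,0.8)$. By comparison with the two chords, the positive part of $H'$ on that interval has integral less than $0.033$.

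Since $H(-0.2)\approx0.287$ and $H(0.8)\approx-4.435$, the interval $[-0.2,0.8]$ contributes at least $-4.76M$ to (9). By Table 1, the interval $[0.8,1.5]$ contributes at least

$$(0.84\cdot0.666+0.67\cdot2.122+0.58\cdot1.711+0.47\cdot2.199+0.33\cdot2.726)\,M>4.9M.$$

The only other negative contribution comes from $\lambda\approx4.8174-3.2565/(x-x_e)^2$, which is positive for $x\ge-0.79$. In the region $x\le-0.79$ we have $\dot v\ge1/Q_0$ and $-4.88<v<F(-0.79)+0.088<-3.06$. The cycle therefore spends time at most $1.82\,Q_0$ there. We distinguish two cases, using $H(-0.7)\approx-9.090$ and $H(-0.8)\approx-14.717$.

- If $x_{\min}\ge-0.9$, then $\lambda>-1.5$, and the loss is at most $2.73\,Q_0$. By (a), $\Delta\ge0.36\,Q_0$ on $[-0.7,-0.2]$. That interval contributes more than $3.3\,Q_0$.
- If $x_{\min}<-0.9$, then $\lambda>-3.71$, and the loss is at most $6.76\,Q_0$. Now $\Delta\ge0.53\,Q_0$ on $[-0.8,-0.2]$. That interval contributes more than $7.9\,Q_0$.

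Thus $G_1(0)>0$.

*The sign of $G_2(0)$.* Take $h$ affine, and require $2\lambda_0g+(gh)'=F(x_e)-F+\kappa p$. Matching coefficients gives

$$\kappa\approx1.19345,\qquad\lambda_0\approx0.17782,\qquad h\approx-0.54836-0.33891x.$$

Now $\lambda<0$ is constant, and $-H'\approx5.129-0.290x-2.517x^2$ is positive on $[-1,1.37]$. The integral of $-H'$ over $[x_*,1]$ exceeds $1.2$, and there $\Delta\ge0.9\,\Delta(1)$ by (c). The integral of $|H'|$ over $[1.37,1.76]$ is below $0.6$, and there $\Delta\le\Delta(1)$ by (b).

So the right side of (9) is negative. The left side is $T(G_1(0)-\kappa G_2(0))$. Hence $G_2(0)>G_1(0)/\kappa>0$, which proves Proposition 3. ∎

### 2.4. Chimera states

We now prove Theorem 1. By Proposition 3, it suffices to assume (2). The reflection $\vartheta\mapsto-\vartheta$ replaces $G(\psi)$ by $-G(-\psi)$, so we may take $G(0)>0$.

The idea is to place $I$ just beyond the point where locking to $A$ fails. Its neurons then wait near one bottleneck phase, with occasional slips. Their slip rates are very sensitive to position, while their mutual interaction is nearly constant for most of the time.

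**Step 1: a single bottleneck.** Let $T_0$ be the minimal period of $G$, and work modulo $T_0$. The function $G$ has finitely many global maximizers $\chi_i$. The analytic functions $G(\chi_i+\cdot)$ are nonconstant and pairwise different. We can therefore choose an arbitrarily small $\beta<0$ for which the values $G(\chi_i+\beta)$ are distinct and $G'(\chi_i+\beta)\ne0$. Then $G(\cdot+\beta)$ is injective on a neighbourhood of $\{\chi_i\}$.

For small $q>0$, that neighbourhood contains all maximizers of $G_q=G+qG(\cdot+\beta)$. The function $\mathcal M(q)=\max G_q$ is convex, and each maximizer $\psi$ gives a subgradient $G(\psi+\beta)$. Choose a small $q>0$ at which $\mathcal M$ is differentiable. Then $G_q$ has a unique maximizer $\psi_*$, and $G(\psi_*)>0$.

**Step 2: the locked domain.** We use three arcs $A_-,A_0,A_+$, with relative sizes $\mu_-,1,\mu_+$ and phases $\alpha,0,\beta$. The arc $A_0$ will be within range of both others, while $A_-$ and $A_+$ will be out of range of each other. They rotate at a common speed $\nu$ if

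$$\nu=\mu_+G(0)+G(-\beta)=\mu_-G(0)+G(-\alpha)=\mu_-G(\alpha)+G(0)+\mu_+G(\beta). \tag{10}$$

Define

$$m_*=\frac{G(-\beta)}{\mathcal M(q)-qG(0)},\qquad\mu_+=qm_*,\qquad\nu=m_*\mathcal M(q).$$

The first equation of (10) then holds. At $q=0$ the other two are solved by $\alpha=0$ and $\mu_-=G(-\beta)/G(0)-1>0$. Their Jacobian in $(\mu_-,\alpha)$ is $G(0)G'(0)(1+\mu_-)\neq0$, so the solution continues to small $q$.

We have $0<m_*<1$, because $G(0)<G(-\beta)<\max G$ for small $\beta$. By taking $\beta$ and then $q$ small, we also ensure that $G'>0$ at all differences of the three phases, and that $\ell(1+\mu_-+\mu_+)<\min(\rho,1-2\rho)$.

Put $n_0=\lceil\ell N\rceil$ and $n_\pm=\lceil\mu_\pm n_0\rceil$. For large $N$ we have $n_0+n_-+n_+\le\min(R,N-2R)$. Let $A$ be the union of

$$A_-=[1-n_+-n_-,\,-n_+],\qquad A_0=[1,n_0],\qquad A_+=[R+1-n_+,\,R].$$

These arcs have the required adjacencies. A neuron $k\in[R+1,R+n_0]$ sees all of $A_+$, none of $A_-$, and the fraction $m_k=(R+n_0+1-k)/n_0$ of $A_0$.

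**Step 3: the incoherent domain.** Put

$$V_\xi(\psi)=\nu-(m_*-\xi)G(\psi)-\mu_+G(\psi+\beta)=m_*\big(\mathcal M(q)-G_q(\psi)\big)+\xi G(\psi).$$

Let $d(\psi)$ be the distance from $\psi$ to $\psi_*$. For small $\xi>0$, Step 1 gives $c\xi\le V_\xi\le C(\xi+d^2)$. Define

$$\Pi(\xi)=\int_0^{T_0}\frac{d\psi}{V_\xi},\qquad E(\xi)=\frac1{\Pi(\xi)}\int_0^{T_0}\frac{d(\psi)\,d\psi}{V_\xi}.$$

Then $\Pi\ge c\xi^{-1/2}$. Since $1/V_\xi$ stays bounded away from $\psi_*$, it follows that $E(\xi)\to0$ as $\xi\to0$. There are also arbitrarily small $\xi_0$ with

$$-\xi_0\Pi'(\xi_0)/\Pi(\xi_0)>1/3, \tag{11}$$

since otherwise $\Pi=O(\xi^{-1/3})$. Fix such a $\xi_0$, to be specified below, and write $E=E(\xi_0)$. The implied constants from here on do not depend on $\xi_0$.

Put $\xi_k=m_*-m_k$ and $\delta=n/n_0$. Let $I$ consist of the first $n$ neurons beyond $R$ with $\xi_k\ge\xi_0$, so that $\xi_k\in[\xi_0,\xi_0+\delta]$ on $I$. Take $S=A\cup D$. We have

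$$1/n_0\le\delta\le c_0/\ell,\qquad\sigma\le c_0\delta.$$

For small $c_0$, Lemma 2 applies and proves assertions 1 and 2. From now on, $\operatorname{osc}\eta=O(\delta)$.

For $k\in D$, put $\psi_k=\vartheta_1-\vartheta_k$ and $d_k=d(\psi_k)$, and let $\bar d=n^{-1}\sum_{k\in D}d_k$. Equation (4) gives $\psi_k'=V_{\xi_0}(\psi_k)+O(\delta)$. For $\delta\ll\xi_0$, the speed $\psi_k'$ lies between $V_{\xi_0}/2$ and $2V_{\xi_0}$. This proves assertion 3. It also shows that the upper time averages of $d_k$ and $\bar d$ are at most $4E$.

**Step 4: the interaction is nearly constant.** A neuron $k\in D$ acts on a neighbour $i\in A$ through

$$G(\vartheta_k-\vartheta_i)=G(-\psi_*-\alpha_i)+O(d_k+\delta).$$

Therefore

$$\eta'=\nu\mathbf 1+L\eta+\mathbf p+O(\delta\bar d+\delta^2+\sigma).$$

The vector $\mathbf p$ is constant in time and has entries $O(\delta)$. It includes the errors from rounding $n_\pm$.

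By (5), $L$ is invertible modulo constant vectors, with inverse bounded by $1/c$ in the seminorm $\operatorname{osc}$. So there are $\eta^0=O(\delta)$ and $\nu_1=O(\delta)$ with $\eta^0_1=0$ and $L\eta^0+\mathbf p=\nu_1\mathbf 1$. Put $Y=\operatorname{osc}(\eta-\eta^0)$. By (5) again, the upper right derivative of $Y$ is at most $-cY+C(\delta\bar d+\delta^2+\sigma)$. Hence the upper time average of $Y$ is $O(\mathcal E)$, where

$$\mathcal E=\delta E+\delta^2+\sigma .$$

Moreover,

$$\vartheta_1'=\nu+\nu_1+O(Y+\delta\bar d+\delta^2+\sigma),\qquad\eta_i-\vartheta_1=\eta_i^0+O(Y).$$

For $k\in D$, expanding (4) gives

$$\begin{aligned}\vartheta_k'={}&m_kG(\psi_k)+\mu_+G(\psi_k+\beta)+\Big(\frac{n_+}{n_0}-\mu_+\Big)G(\psi_*+\beta)+\frac{|D|}{n_0}G(0)\\&+\frac1{n_0}\sum_{i\in A,\ i\sim k}G'(\psi_*+\alpha_i)\,\eta_i^0+O(Y+\delta d_k+\delta\bar d+\delta^2+\sigma).\end{aligned}$$

The last three explicit terms are $O(\delta)$ and constant in time. As $k$ ranges over $I$, at most $n$ summands change in the sum, so it varies by $O(\delta^2)$. Consequently

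$$\psi_k'=V_{\xi_k}(\psi_k)+b+R_k(\tau). \tag{12}$$

Here $b=O(\delta)$ depends on neither $k$ nor $\tau$, and $|R_k|$ has upper time average $O(\mathcal E)$.

**Step 5: the rates differ.** Divide (12) by $V_{\xi_k}+b\ge c\xi_0/2$ and integrate in time. All limit points of $\psi_k/\tau$ have the form

$$\frac{T_0}{\Pi_k}\big(1+O(\mathcal E/\xi_0)\big),\qquad\Pi_k=\int_0^{T_0}\frac{d\psi}{V_{\xi_k}+b}.$$

Let $l-k\ge\varepsilon n$, so that $\xi_l-\xi_k\ge\varepsilon\delta$. If $\delta$ is small enough in terms of $\xi_0$, then (11) and continuity give $\log(\Pi_k/\Pi_l)\ge\varepsilon\delta/(4\xi_0)$. The logarithm of any limiting slip rate of $l$ therefore exceeds that of any limiting slip rate of $k$ by at least

$$\frac\delta{\xi_0}\Big[\frac\varepsilon4-C\Big(E+\delta+\frac\sigma\delta\Big)\Big].$$

Choose $\xi_0$ so that $CE<\varepsilon/8$, and then choose $c_0$ small. The bracket is positive, which proves assertion 4 and Theorem 1. ∎

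### 2.5. Case (II) and wide incoherent domains

A different argument applies when the rest state lies far from the cycle. It covers every coupling in (1), including case (II). For a spiking set $S$, let $p_k=|\{j\in S:j\sim k\}|/2R$.

**Theorem 4.** *There is a current $J$ with the following property. Fix $B\neq0$ as in (1) and $\varepsilon>0$. For small $a>0$, and then for small $\sigma$ independent of $N$ and $R$, every $S$ is the spiking set of an attracting state. In this state, any $j,k\in S$ with $|p_j-p_k|>\varepsilon$ drift apart, and*

$$\limsup_{t\to\infty}\left|\frac1t\int_0^te^{2\pi i(\theta_j-\theta_k)/T}dt'\right|\le\frac\varepsilon{|p_j-p_k|}.$$

*Proof.* For $a=0$, let $\bar x=\sqrt{(1+J)/2}$ and $\zeta=x-\bar x$. Then

$$\ddot\zeta+(1-6\bar x-6\zeta)\dot\zeta+4\bar x\zeta+2\zeta^2=0.$$

A Hopf bifurcation occurs at $\bar x=1/6$, with $\omega_0^2=2/3$. If the first harmonic is $\mathcal A e^{i\varpi t}$, the mean and the second harmonic have leading coefficients $-6|\mathcal A|^2$ and $(1-3i\omega_0)\mathcal A^2$. To leading order the bifurcation equation is

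$$4\bar x-\varpi^2+i\varpi(1-6\bar x)+(-32+18i\omega_0)|\mathcal A|^2=0.$$

So the bifurcation is supercritical, and $d\varpi^2/d\bar x=-20/3$ at onset. Fix $J$ slightly above $-17/18$, with a hyperbolic attracting cycle and $\partial_JT\neq0$.

This cycle and its $Z$ persist for small $a>0$. In addition, a hyperbolic attracting equilibrium $e=(x_e,1-5x_e^2)$ appears, with $x_e\sim-2/a$. As in Section 2.3, $Z=(P+Q,Q)$ with $\langle P\rangle=0$. Also $\langle Q\rangle=-\partial_J\log T$, since $J$ forces the $x$-equation additively. The mean of $G$ is therefore

$$\bar G=\langle Q\rangle\,(1,1)B(\langle\gamma\rangle-e).$$

The row vector $(1,1)B$ is a rotation of $(\sigma_x,\sigma_y)/\sigma$, so it is nonzero. Hence $|\bar G|\to\infty$ as $a\to0$. The difference $G-\bar G$ does not involve $e$, and stays bounded. For small $a$ and $\sigma$, (3) gives

$$\dot\vartheta_j-\dot\vartheta_k=\sigma\bar G\,\big(p_j-p_k+R(t)\big),\qquad|R(t)|\le\varepsilon/2.$$

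This proves the drift. Multiply the equation by $e^{2\pi i(\vartheta_j-\vartheta_k)/T}$ and average in time. The left side averages to zero, which gives half the stated bound for the corrected phases. Returning to $\theta$ costs $O(\sigma)$. ∎

For $S=[-R,R]$ we have $p_k=(2R+1-|k|)/2R$ whenever $|k|\le\min(R,N-2R-1)$. At $R=0.35N$ this gives two incoherent ramps that together cover 60% of the ring, while the quiescent arc is the coherent domain. If $G'(0)>0$ and $N\ge5R+2$, Lemma 2 lets us add a locked spiking arc out of range of $S$.

## 3. Three-dimensional HR models

We now include the adaptation current:

$$\dot x_k=y_k-ax_k^3+3x_k^2+J-z_k+\cdots,\qquad\dot y_k=1-5x_k^2-y_k+\cdots,\qquad\dot z_k=r\big(s(x_k-x_0)-z_k\big).$$

The dots stand for the coupling terms of (1).

**Theorem 5.** *Fix $r>0$ and $x_0$, for example $r=0.01$ and $x_0=-1.6$. Let $a=1$, $J=0$, $\sigma_x=\sigma_y$ and $\phi\in[0,\pi/2]$. There is $s_0>0$ such that the conclusions of Theorems 1 and 2 hold for $0\le s<s_0$. Theorem 4 also holds for the 3D model, with $s$ small in terms of its other parameters.*

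*Proof.* At $s=0$ the plane $z=0$ is invariant and exponentially attracting. The planar equilibrium and cycle are thus hyperbolic attractors in three dimensions. The coupling does not involve $z$, so $G$ is the planar function. The equilibrium, the cycle and $Z$ depend smoothly on $s$. Hence the strict inequalities (2) persist for small $s$, and so does the smallness of $\max|G-\bar G|/|\bar G|$. The proofs of Lemmas 1 and 2, and the deductions of the theorems from these properties, do not depend on the dimension. ∎

Chimeras therefore exist in the 3D ring with equal direct coupling in $x$ and $y$. For this coupling, at their own parameter values, Hizanidis et al. [2014] saw only synchrony and MOS.

## 4. Conclusions

We have proved that the HR ring has attracting chimera states, multi-chimeras and mixed oscillatory states. For the standard 2D neuron they exist in all sufficiently large rings, last for all time, and can carry arbitrarily many firing rates. They occur for every $\phi\in[0,\pi/2]$, so diagonal coupling is not necessary. The same conclusions hold for any analytic bistable unit that satisfies the two inequalities (2).

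Bistability is what makes these states permanent. Quiescent neurons cannot be recruited, so they fix the position of the domains and sustain the differences in firing rate.

The results have limits. The thresholds on $\sigma$ are not explicit, so we do not certify the particular patterns simulated by Hizanidis et al. In Theorem 1 the incoherent arc is a small fraction of the ring, and its incoherence consists of phase slips at different rates. Wide, decorrelated domains and case (II) are obtained only for the modified neuron of Theorem 4. The 3D result does not reach $s=4$, $J=5$. It remains open whether a large HR ring in which every neuron spikes can have a permanent chimera.
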